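\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\sH}{\mathscr{H}}
\DeclareMathOperator{\Int}{Int}

\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{mainrmk}[mainthm]{Remark}
\newtheorem{maindef}[mainthm]{Definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Stein coverings and a global $p$-adic monodromy theorem}
\author{Claude}
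\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a de Rham $\Q_p$-local system on a smooth partially proper rigid space of countable type, in any dimension, becomes semistable at all classical points of an \'etale covering space in the sense of de Jong. For these spaces this settles a conjecture of Du, starting from his local monodromy theorem. The new ingredient is geometric: every such space, algebraic or not, has Stein covering spaces that locally split any given \'etale cover of its Berkovich space. The same construction shows that every such space is a $K(\pi,1)$ for de Jong's fundamental group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main result}

Let $K$ be a $p$-adic field: a complete discretely valued extension of $\Q_p$ whose residue field is perfect. By a \emph{manifold} over $K$ we mean a nonempty connected smooth partially proper rigid space that is a countable union of affinoids. Connected smooth algebraic varieties, smooth proper rigid spaces and smooth Stein spaces are all manifolds. Our main result is an unramified global form of the $p$-adic monodromy theorem.

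\begin{mainthm}\label{thm:main}
Let $X$ be a smooth separated rigid space over $K$ and let $\LL$ be a de Rham $\Q_p$-local system on $X$.
\begin{enumerate}
\item If $X$ is a manifold, there is a connected de Jong covering $f\colon Y\to X$, with $Y$ Stein, such that $f^*\LL$ is semistable at every classical point of $Y$.
\item If $X$ admits a quasi-compact quasi-finite morphism to a manifold, there is a surjective de Jong covering $f\colon Y\to X$ such that $f^*\LL$ is semistable at every classical point of $Y$.
\end{enumerate}
\end{mainthm}

Part (2) applies, for instance, to every quasi-compact open subspace of a manifold.

When $X$ is a point, this is the theorem of Berger \cite{Berger}, which rests on the work of Andr\'e, Kedlaya and Mebkhout \cite{And,Ked,Meb}. Liu and Zhu \cite[Remark 1.4]{LZ} asked for a version in families, with a finite \'etale cover in place of the finite field extension. An extension of $K$ alone does not suffice \cite{LL}. Shimizu \cite{Shi} proved potential semistability near classical points. Diao, Moon and Yao \cite{DMY} proved it near every point of a curve, and deduced that a de Rham $\Z_p$-local system on a projective curve becomes semistable on a finite, possibly ramified, cover. Du \cite{Du} then proved the local statement in all dimensions.

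The passage from local to global in \cite{DMY} approximates the equations of a local cover by rational functions. This creates branch points, and it is unavailable on a space without meromorphic functions. Du conjectured that on a connected smooth rigid space one can always use a de Jong covering; see \cite[Remark 1.3]{Du}, where the conjecture is recalled and left open. Theorem~\ref{thm:main} proves it for the spaces listed there.

\begin{mainrmk}[Scope]
Our coverings have infinite degree in general. We do not decide whether a finite \'etale cover suffices for a $\Z_p$-local system on a projective variety. We also do not prove Du's conjecture for spaces outside the class in Theorem~\ref{thm:main}(2). The only input from $p$-adic Hodge theory is Theorem~\ref{thm:Du} below, taken from the preprint \cite{Du}. Theorems~\ref{thm:cover} and~\ref{thm:kpi1} do not depend on it.
\end{mainrmk}

\subsection{Coverings and local systems}

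We regard rigid spaces as Berkovich spaces, and topological words refer to the Berkovich topology.

\begin{maindef}[{\cite[Definition 2.1]{dJ}}]
A morphism $Y\to X$ is a \emph{de Jong covering} if every point of $X$ has an open neighborhood $U$ such that $Y\times_XU$ is a disjoint union of finite \'etale $U$-spaces.
\end{maindef}

Suppose that $X$ is connected, with geometric point $\bar x$. Disjoint unions of de Jong coverings are then equivalent to discrete sets with a continuous action of a topological group $\pi_1^{\mathrm{dJ}}(X,\bar x)$ \cite[Theorem 2.10]{dJ}. In particular, a nonempty de Jong covering of $X$ is surjective. The continuous representations of this group on finite-dimensional $\Q_p$-vector spaces are the $\Q_p$-local systems \cite[\S4]{dJ}.

De Rham local systems are understood as in \cite{Sch,LZ}. We call $\LL$ \emph{pointwise semistable} if its stalk at each classical point $y$ is a semistable representation of the Galois group of the residue field of $y$. For $\Z_p$-local systems on a space with a semistable model, this implies semistability in the sense of log $F$-isocrystals \cite[Theorem 1.1]{GY}.

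\begin{mainthm}[{Du \cite[Theorem 1.4]{Du}; for curves, \cite[Theorem 5.1]{DMY}}]\label{thm:Du}
Let $\LL$ be a de Rham $\Q_p$-local system on a smooth rigid space $X$ over a $p$-adic field. Every point of the adic space of $X$ has an adic open neighborhood $U$ with a finite \'etale surjection $V\to U$ such that $\LL|_V$ is pointwise semistable.
\end{mainthm}

\subsection{Reduction of Theorem~\ref{thm:main} to a geometric statement}\label{ss:geom}

In this subsection $K$ may be any complete non-archimedean extension of $\Q_p$. A \emph{wide \'etale cover} $\mV$ of $X$ is a family of finite \'etale surjections $V_i\to U_i$, where the $U_i$ form an open cover of $X$. Every \'etale cover in Berkovich's sense is refined by one of these. A morphism $Y\to X$ \emph{splits $\mV$ at $y\in Y$} if some neighborhood of $y$ admits an $X$-morphism to some $V_i$. It \emph{splits $\mV$} if it does so at every point.

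\begin{mainthm}\label{thm:cover}
Let $X$ be a manifold and let $X_1\to X$ be a connected de Jong covering, for example the identity. Let $\mV$ be a wide \'etale cover of $X_1$. Let $\alpha\in H^q_{\mathrm{\acute et}}(X_1,\mF)$, where $q\ge1$ and $\mF$ is a locally constant sheaf of finite abelian groups. Then there are a nonempty connected Stein space $Y$ and a morphism $Y\to X_1$ such that
\begin{enumerate}
\item both $Y\to X_1$ and $Y\to X$ are de Jong coverings;
\item $Y\to X_1$ splits $\mV$;
\item $\alpha$ vanishes on $Y$.
\end{enumerate}
\end{mainthm}

De Jong coverings are not stable under composition, which is why (1) has two assertions. Theorem~\ref{thm:main} follows quickly from (2) and Theorem~\ref{thm:Du}. We also obtain the following.

\begin{mainthm}\label{thm:kpi1}
Let $X$ be a manifold, let $\bar x$ be a geometric point over $x\in X$, and put $\Pi=\pi_1^{\mathrm{dJ}}(X,\bar x)$.
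\begin{enumerate}
\item $X$ is a $K(\pi,1)$: for every locally constant sheaf $\mF$ of finite abelian groups and every $q$, the map
\[H^q(\Pi,\mF_{\bar x})\longrightarrow H^q_{\mathrm{\acute et}}(X,\mF)\]
is bijective. The left side is the derived functor of invariants on discrete $\Pi$-modules.
\item The absolute Galois group of the completed residue field $\sH(x)$ injects into $\Pi$.
\end{enumerate}
\end{mainthm}

Part (1) applies even to projective spaces and K3 surfaces over $\mathbb C_p$, which have no nontrivial finite \'etale covers.

\subsection{Related results}

The Gross--Hopkins period map is a de Jong covering of projective space by an open polydisc \cite{GH,dJ}. Pulling it back gives a Stein covering of any projective variety. Our construction uses no period map and no projective embedding.

Scholze \cite[Theorem 4.9]{Sch} (for $p$-torsion coefficients) and Achinger \cite{Ach} (in general) proved that connected $p$-adic affinoids are $K(\pi,1)$ spaces for the profinite fundamental group. Theorem~\ref{thm:kpi1}(1) is a global counterpart of their theorem, and uses it. We also borrow from \cite[Proposition 6.10]{Ach} the device of making an \'etale map finite by adding high $p$-th powers, an adaptation of Nagata's proof of Noether normalization.

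The gluing in \S\ref{sec:complete} is modeled on Grauert's bump method and Cartan's splitting lemma in complex analysis; see \cite{For}. Finite covers of proper curves with one prescribed sheet are constructed, for a different purpose, in \cite{OAI}. Variants of de Jong's definition are compared in \cite{ALY}.

\subsection{Outline of the construction}

We build $Y$ as an increasing union of affinoids that are \'etale over $X$. At each step we choose a small affinoid in $X$ and enlarge the current space until it is finite over that affinoid. The enlargement creates new incomplete sheets elsewhere, so each small affinoid is visited infinitely often.

The difficulty is that the enlarged space must again be affinoid, or the process stops. In dimension at least two, gluing on a finite cover does not preserve this property. In \S\ref{sec:complete} we instead perturb the map to $X$ by high $p$-th powers near the boundary of the source. The perturbation is large over the chosen affinoid. It is negligible far from it and on the part already built. In \S\ref{sec:sheet} we pass to finite covers that improve the new part while keeping a copy of the old one. The induction is carried out in \S\ref{sec:induction}, and Theorem~\ref{thm:main} is proved in \S\ref{sec:main}.

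\subsection{Notation and convention}

\begin{itemize}
\item In \S\S\ref{sec:prelim}--\ref{sec:induction}, $K$ is any complete non-archimedean extension of $\Q_p$. Fix $\varpi\in K$ with $0<|\varpi|<1$, and put $R=|\varpi|^{-1}$.
\item Spaces are separated strictly $K$-analytic spaces. The words \emph{\'etale} and \emph{smooth}, and the \'etale site, have their rigid analytic meaning \cite{Hub}. Thus the inclusion of an affinoid domain is \'etale. \emph{Partially proper} means that the boundary is empty. Connected spaces are nonempty.
\item A \emph{compact domain} is a finite union of affinoid domains. If $T$ is a compact domain in a smooth space, $\mO(T)$ is complete for the supremum norm.
\item For a tuple of functions $g$, we write $\|g\|=\max_i|g_i|$ for the pointwise norm and $\|g\|_T$ for its supremum on $T$.
\item Radii lie in $\sqrt{|K^\times|}$. The closed polydisc of radius $r$ is $\D^n(r)$, and $\D^n=\D^n(1)$.
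\item A \emph{Weierstrass domain} in an affinoid $Y$ is a subset $\{\|g\|\le1\}$, where $g$ is a tuple in $\mO(Y)$.
\item A space is \emph{Stein} if it is an increasing union of affinoid domains $P_k$ such that $P_k$ is a Weierstrass domain in $P_{k+1}$ contained in the interior $\Int(P_{k+1})$.
\end{itemize}

\section{Preliminaries on $p$-adic geometry}\label{sec:prelim}

\subsection{Affinoids and their interiors}

We use the following standard facts.

\begin{enumerate}
\item[(A1)] A morphism of affinoids is finite if and only if the induced morphism of canonical reductions is finite \cite[6.3.5/1]{BGR}.
\item[(A2)] The interior $\Int(Y)$ of an affinoid $Y$ is the union of the residue classes of the closed points of its reduction, and these classes are open. If $Z\to Y$ is finite, $\Int(Z)$ is the preimage of $\Int(Y)$. If $P\subset Y$ is an affinoid domain, $\Int(P)$ is the intersection of $\Int(Y)$ with the topological interior of $P$. For an affinoid domain $U$ in a partially proper space, $\Int(U)$ is the topological interior of $U$. See \cite[\S2.5, \S3.1]{Ber90}.
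\item[(A3)] Being a Weierstrass domain is transitive and stable under pullback. A union of connected components of an affinoid is a Weierstrass domain.
\item[(A4)] For a point $y$ of any space, germs of finite \'etale covers of neighborhoods of $y$ are equivalent to finite \'etale $\sH(y)$-algebras \cite[Theorem 3.4.1]{Ber93}.
\end{enumerate}

We write $P\Subset Y$ if $P$ is a Weierstrass domain in the affinoid $Y$ and $P\subset\Int(Y)$. Suppose that $P\Subset Y$ and that $Z\to Y$ is finite \'etale with a section $s$ over $P$. Then $s(P)$ is open and closed in the preimage of $P$, so $s(P)\Subset Z$.

\begin{lemma}\label{lem:inner}
Let $Y$ be an affinoid and let $Q\subset\Int(Y)$ be compact. There is a finite morphism $h\colon Y\to\D^l$ with $\|h\|_Q<1$. Moreover, there is $P\Subset Y$ with $Q\subset\Int(P)$.
\end{lemma}

\begin{proof}
By (A2), $Q$ reduces to finitely many closed points. Let $a_1,\dots,a_l$ generate the reduction of $\mO(Y)$ over the residue field of $K$. Choose nonconstant monic polynomials $F_i$ such that $F_i(a_i)$ vanishes at those points, and lift $F_i(a_i)$ to $h_i$. Then $h$ is finite by (A1), and $\|h\|_Q<1$ by compactness. For the last assertion take $P=\{\|h\|\le r\}$ with $\|h\|_Q<r<1$.
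\end{proof}

\subsection{Perturbation by $p$-th powers}

The next lemma is the argument of Nagata and Achinger, with the estimates that we need.

\begin{lemma}\label{lem:nagata}
Let $A$ be an affinoid and let $\tau_0\colon A\to\A^n$ be \'etale. Let $z\in\mO(A)^l$ satisfy $\|z\|_A\le1$. Let $W\subset A$ be an affinoid domain on which $(\tau_0,z)$ defines a finite morphism to $\D^{n+l}$. Then there are $v_m\in\mO(A)^n$, for $m\ge1$, such that
\begin{enumerate}
\item $\|v_m\|\le\|z\|^{p^m}$ at every point of $A$;
\item $dv_m\to0$ in $\Omega^1(A)^n$;
\item $\tau_0+v_m\colon W\to\D^n$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $m$, and assume $W\neq\emptyset$. We show by induction on $l$ that (3) holds for some $v_m$ whose entries are sums of terms $G(z)^{p^m}$, where $G$ is an integral polynomial without constant term. Such a $v_m$ satisfies (1). It also satisfies (2), since the entries of $dv_m$ lie in $p^m\sum_j\mO(A)^\circ dz_j$.

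The case $l=0$ is clear. For $l\ge1$, write $(x_1,\dots,x_{n+l-1})=(\tau_0,z_1,\dots,z_{l-1})$. The reduction of $W$ has dimension $n$. Hence the reductions of the $x_i$ and $z_l$ satisfy a nonzero polynomial equation $F=0$. Let $N\ge p^m$ be a power of $p$ larger than $\deg F$, and put $x_i'=x_i+z_l^{N^i}$.

Substitute $x_i=x_i'-z_l^{N^i}$ in $F$. Distinct monomials of $F$ acquire distinct degrees in $z_l$, so the leading coefficient in $z_l$ is a nonzero constant. By (A1), $x'\colon W\to\D^{n+l-1}$ is finite. Its last $l-1$ entries are integral polynomials in $z$ without constant term. The induction hypothesis, which uses only $\dim W\le n$, now applies to $x'$.
\end{proof}

Note that a map $\tau\colon A\to\A^n$ is \'etale once $d\tau$ is close enough to $d\tau_0$, because $\det(\partial\tau/\partial\tau_0)$ is then a unit.

\subsection{Small translations}

Let $Y$ be an affinoid with an \'etale map $\sigma\colon Y\to\A^n$.

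\begin{lemma}\label{lem:translate}
For small $\rho>0$, there is an action $\mu$ of the group $\D^n(\rho)$ on $Y$ with $\sigma(\mu(u,y))=\sigma(y)+u$. Let $T\subset Y$ be a compact domain. For all sufficiently small $w\in\mO(T)^n$, the formula
\[\theta_w(y)=\mu(w(y),y)\]
defines an automorphism of $T$. For $g\in\mO(T)$, we have $g\circ\theta_w\to g$ as $w\to0$.
\end{lemma}

\begin{proof}
After scaling, $\|\sigma\|_Y\le1$. By \cite[Proposition 1.7.1]{Hub}, we can write
\[\mO(Y)=K\langle\sigma,Z_1,\dots,Z_e\rangle/(F_1,\dots,F_e)\]
with $\det(\partial F/\partial Z)$ invertible. For small $\rho$, Hensel's lemma gives a unique small solution $\Delta\in\mO(\D^n(\rho)\times Y)^e$ of $F(\sigma+u,Z+\Delta)=0$. This defines $\mu$, with $\mu(0,y)=y$. The maps $\mu(u,\mu(u',y))$ and $\mu(u+u',y)$ have the same composite with $\sigma$. They therefore agree on an open and closed set. That set contains $\{u=u'=0\}$, so $\mu$ is an action.

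A rational domain is unchanged by a small perturbation of its defining functions. Hence, after decreasing $\rho$, the action preserves $T$. Expanding $g\circ\mu$ in powers of $u$ gives
\[\|g\circ\theta_w-g\circ\theta_{w'}\|_T\le\rho^{-1}\|g\|_T\,\|w-w'\|_T
\qquad(\|w\|_T,\|w'\|_T\le\rho).\]
Moreover, $\theta_w\circ\theta_{w'}=\theta_{w'+w\circ\theta_{w'}}$. If $\|w\|_T<\rho$, the map $w'\mapsto-w\circ\theta_{w'}$ is a contraction of the ball of radius $\|w\|_T$. Thus every such $\theta_w$ has a right inverse of the same form, and so is invertible.
\end{proof}

Applying the lemma to subdomains, we see that for small $w$ the map $\theta_w$ restricts to an automorphism of each of finitely many given compact domains in $T$.

Now suppose that $Y=A\cup T$, with $A$ an affinoid domain and $T$ a compact domain. Since $H^1(Y,\mO)=0$, the difference map
\begin{equation}\label{eq:cousin}
\mO(A)\oplus\mO(T)\longrightarrow\mO(A\cap T)
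\end{equation}
is surjective. It is therefore open. We need a nonlinear version of this fact.

\begin{lemma}\label{lem:cartan}
Let $\tau_0\colon A\to\A^n$ be \'etale. There is $c>0$ with the following property. For every sufficiently small $v\in\mO(A\cap T)^n$, there are $a\in\mO(A)^n$ and $w\in\mO(T)^n$, of supremum norm at most $c\|v\|_{A\cap T}$, such that
\[\tau_0+v+a=\tau_0\circ\theta_w\quad\text{on }A\cap T.\]
\end{lemma}

\begin{proof}
All norms in this proof are supremum norms. Put $J=\partial\tau_0/\partial\sigma\in\mathrm{GL}_n(\mO(A))$. Expanding $\tau_0\circ\mu$ gives $\tau_0\circ\theta_w=\tau_0+Jw+E(w)$, where $E(0)=0$ and
\[\|E(w)-E(w')\|\le c'\max(\|w\|,\|w'\|)\,\|w-w'\|\]
for small $w,w'$. We must solve $Jw-a+E(w)=v$.

By \eqref{eq:cousin}, the linear map $(a,w)\mapsto Jw-a=J(w-J^{-1}a)$ is surjective. Choose $c$ such that every element has a preimage of at most $c$ times its norm. Start from $(a,w)=(0,0)$ and repeatedly add such a preimage of the current error. The iterates have norm at most $c\|v\|$, and each step multiplies the bound on the error by $c^2c'\|v\|$. For small $v$ this factor is less than $1$, and the iterates converge to a solution.
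\end{proof}

\subsection{Charts}

From here to the end of \S\ref{sec:induction}, $X$ is a manifold of dimension $n$. The case $n=0$ of Theorems~\ref{thm:cover} and~\ref{thm:kpi1} is Galois theory, so we assume $n\ge1$.

\begin{definition}
A \emph{chart} of $X$ is an affinoid domain $U\subset X$ with a finite \'etale map $t\colon U\to\D^n(R)$. We put $U(r)=\{\|t\|\le r\}$, and call $U(R^{-1})$ the \emph{core} of the chart.
\end{definition}

By (A2), the subset $\{\|t\|<r\}$ of $U$ is open in $X$ for every $r\le R$.

\begin{lemma}\label{lem:chart}
Every neighborhood of a point $x\in X$ contains a chart $(U,t)$ with $x\in U$ and $\|t(x)\|<R^{-1}$.
\end{lemma}

\begin{proof}
Choose a small affinoid neighborhood $U$ of $x$ with an \'etale map $\tau_0\colon U\to\A^n$, scaled so that $\|\tau_0\|_U<|\varpi|^2$. Since $x\in\Int(U)$, Lemma~\ref{lem:inner} gives a finite map $z\colon U\to\D^l$ with $\|z(x)\|<1$. Apply Lemma~\ref{lem:nagata} with $A=W=U$, and take $t=\varpi^{-1}(\tau_0+v_m)$ for large $m$.
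\end{proof}

\section{Completing an \'etale map over a chart}\label{sec:complete}

This section proves the main step of the construction.

\begin{theorem}\label{thm:complete}
Let $Y$ be an affinoid admitting an \'etale map to $\A^n$, let $f\colon Y\to X$ be \'etale, and let $P\Subset Y$. Let $(U,t)$ be a chart of $X$. Then there are an affinoid $Y'$ admitting an \'etale map to $\A^n$ and an \'etale map $f'\colon Y'\to X$ such that
\begin{enumerate}
\item $f'^{-1}(U(1))\to U(1)$ is finite;
\item $P$ is isomorphic over $X$ to some $P'\Subset Y'$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:inner}, there is $P^+$ with $P\Subset P^+\Subset Y$. If $P^+$ embeds as a Weierstrass domain in $Y'$, then the image of $P$ satisfies (2), by (A2) and (A3). Replacing $P$ by $P^+$, it therefore suffices to obtain (1) and to embed $P$, over $X$, as a Weierstrass domain in $Y'$.

\medskip
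\noindent\textbf{Step 1} (Shaping the boundary).
Put $W_0=f^{-1}(U(1))$. This is an affinoid domain because $X$ is separated. The two open sets $f^{-1}(\{\|t\|<R\})$ and $Y\setminus W_0$ cover $Y$. By compactness and \cite[8.2.2/2]{BGR}, this cover is refined by a rational cover
\[Y_j=\{|\varphi_j|=\|\varphi\|\},\]
where the entries of the finite tuple $\varphi$ generate the unit ideal. Scale $\varphi$ so that $\|\varphi\|>1$ everywhere.

Let $\psi$ be the subtuple of those $\varphi_j$ for which $Y_j\cap W_0=\emptyset$, and let $B_0$ be the union of these $Y_j$. (An empty tuple has norm $0$.) Then $Y=f^{-1}(U)\cup B_0$ and $B_0\cap W_0=\emptyset$. By compactness of $W_0$, there is a radius $\lambda<1$ such that
\begin{equation}\label{eq:separate}
\|\psi\|=\|\varphi\|\ \text{ on }B_0,\qquad \|\psi\|\le\lambda\|\varphi\|\ \text{ on }W_0.
\end{equation}

Choose a finite map $h\colon Y\to\D^{l_0}$ with $\|h\|_P<1$. Choose $k\ge1$ such that $\|h\|^k\|\varphi\|\le\lambda$ on $P$. Then
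\[Y_\circ=\{\|h\|^k\|\varphi\|\le1,\ \ \|h\|^k\|\psi\|\le\lambda\}\]
is a Weierstrass domain in $Y$ that contains $P$, and $\|h\|<1$ on $Y_\circ$. Put
\[A=Y_\circ\cap f^{-1}(U),\quad W=Y_\circ\cap W_0,\quad B=Y_\circ\cap B_0,\quad C=A\cap B,\quad T=B\cup P.\]
Then $Y_\circ=A\cup B=A\cup T$. Let $\tau_0=t\circ f\colon A\to\D^n(R)$. This map is \'etale, and $W=\tau_0^{-1}(\D^n)$.

Let $z\in\mO(Y_\circ)^l$ be the tuple of all the functions $h_i$ and $h_i^k\varphi_j$. By the choice of $k$ and the first part of \eqref{eq:separate},
\begin{equation}\label{eq:z}
\|z\|_{Y_\circ}\le1,\qquad \|z\|_T<1.
\end{equation}

We claim that $(\tau_0,z)\colon W\to\D^{n+l}$ is finite. The map $(f,h)\colon Y\to X\times\D^{l_0}$ is finite, because $h$ is finite and $X$ is separated. Hence $(t\circ f,h)\colon W_0\to\D^{n+l_0}$ is finite. By the second part of \eqref{eq:separate}, the inequality involving $\psi$ is redundant on $W_0$. So $W$ is exactly the locus in $W_0$ where all $|h_i^k\varphi_j|\le1$. The graph of these functions embeds $W$ as a closed subspace of $W_0\times\D^{l-l_0}$, which proves the claim.

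\medskip
\noindent\textbf{Step 2} (Perturbing the coordinates).
Lemma~\ref{lem:nagata} now gives $v_m\in\mO(A)^n$. By \eqref{eq:z}, we have $\|v_m\|_A\le1$ and $\|v_m\|_{A\cap T}\to0$. Apply Lemma~\ref{lem:cartan} to $Y_\circ=A\cup T$ and $v_m$. We obtain $a_m\to0$ in $\mO(A)^n$ and $w_m\to0$ in $\mO(T)^n$. Put
\[\tau=\tau_0+v_m+a_m,\qquad \theta=\theta_{w_m}.\]
For all large $m$, the following hold.
\begin{enumerate}
\item[(a)] $\tau\colon A\to\D^n(R)$ is \'etale, and $\tau^{-1}(\D^n)=W$.
\item[(b)] $\tau\colon W\to\D^n$ is finite.
\item[(c)] $\theta$ is an automorphism of $T$ that restricts to automorphisms of $P$, $B$ and $A\cap T$.
\item[(d)] $\tau=t\circ f\circ\theta$ on $A\cap T$.
\end{enumerate}
Here (a) holds because $d\tau\to d\tau_0$ and $\|\tau-\tau_0\|_A\le1$. Assertion (b) follows from (A1), since $\tau$ and $\tau_0+v_m$ have the same reduction on $W$. Assertions (c) and (d) come from Lemmas~\ref{lem:translate} and~\ref{lem:cartan}.

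\medskip
\noindent\textbf{Step 3} (Removing the extra sheets over $C$).
Form the affinoid
\[\widehat A=A\times_{\tau,\,\D^n(R),\,t}U.\]
Its first projection $\pi\colon\widehat A\to A$ is finite \'etale, and its second projection $g\colon\widehat A\to U$ is \'etale. By (d), $\pi$ has a section $e=(\mathrm{id},f\circ\theta)$ over $A\cap T$.

Fix a closed immersion $u$ of $U$ into a unit polydisc. The complement of the diagonal in $U\times_{\D^n(R)}U$ is compact. Hence there is $\eta>0$ such that $\|u\circ\mathrm{pr}_1-u\circ\mathrm{pr}_2\|\ge\eta$ on this complement. Since $C$ is compact and disjoint from $W$, there is an integer $M\ge1$ with $\eta\|\tau_0\|^M>1$ on $C$. Neither $\eta$ nor $M$ depends on $m$. We now fix $m$ so large that, in addition,
\begin{equation}\label{eq:close}
\|u\circ f\circ\theta-u\circ f\|_{A\cap T}<\min(\eta,R^{-M}).
\end{equation}

On $\widehat A$, put $\delta=u\circ g-u\circ f\circ\pi$, and let $\xi$ be the tuple of all products $(\tau_{0,i}\circ\pi)^M\delta_j$. Thus $\|\xi\|=\|\tau_0\circ\pi\|^M\|\delta\|$. We have
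\begin{equation}\label{eq:xi}
\|\xi\|\le1\text{ on }\pi^{-1}(W),\qquad
\|\xi\|<1\text{ on }e(A\cap T),\qquad
\|\xi\|>1\text{ on }\pi^{-1}(C)\setminus e(C).
\end{equation}
The first inequality is clear, and the second follows from \eqref{eq:close}. For the third, note that $(g,f\circ\theta\circ\pi)$ maps $\pi^{-1}(C)\setminus e(C)$ into the complement of the diagonal. Together with \eqref{eq:close}, this gives $\|\delta\|\ge\eta$ there.

Let $A'=\{\|\xi\|\le1\}\subset\widehat A$. By \eqref{eq:xi}, the part of $A'$ over $C$ is exactly $e(C)$. Glue $A'$ to $B$ along $e(C)\cong C$, and call the result $Y'$. The map $\pi$ and the identity of $B$ give an \'etale map
\[\pi\colon Y'\to Y_\circ,\qquad \pi^{-1}(A)=A',\quad \pi^{-1}(B)=B.\]
In particular, $Y'$ has an \'etale map to $\A^n$. The section $e$ extends to $e\colon T\to Y'$. Define $f'\colon Y'\to X$ to be $g$ on $A'$ and $f\circ\theta$ on $B$. Then $f'$ is \'etale, and $f'\circ e=f\circ\theta$.

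The set $f'(B)=f(B)$ misses $U(1)$. By (a) and \eqref{eq:xi}, it follows that
\[f'^{-1}(U(1))=W\times_{\tau,\,\D^n,\,t}U(1).\]
By (b), this is finite over $U(1)$.

\medskip
\noindent\textbf{Step 4} ($Y'$ is affinoid).
Let $\xi^N$ denote the tuple of $N$-th powers of the entries of $\xi$, and let $l'$ be its length. By \eqref{eq:xi}, $\xi^N\circ e$ tends to $0$ on $C$ as $N\to\infty$. Apply the openness of \eqref{eq:cousin} to $Y_\circ=A\cup B$. For large $N$, we can write
\[\xi^N\circ e=a'-b'\ \text{ on }C,\qquad a'\in\mO(A)^{l'},\quad b'\in\mO(B)^{l'},\quad \|a'\|_A,\ \|b'\|_B\le1.\]
The tuples $\xi^N-a'\circ\pi$ on $A'$ and $-b'$ on $B$ glue to a tuple $\zeta$ on $Y'$. Consider
\[(\pi,\zeta)\colon Y'\longrightarrow Y_\circ\times\D^{l'}.\]
Over $B\times\D^{l'}$ this map is a graph, hence a closed immersion. Since $\|a'\|_A\le1$, we have
\[A'=\{\|\xi^N-a'\circ\pi\|\le1\}\subset\widehat A.\]
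So over $A\times\D^{l'}$ the map is a closed immersion into $\widehat A\times\D^{l'}$, followed by a finite map. Thus $(\pi,\zeta)$ is finite, and $Y'$ is affinoid.

Finally, $e\circ\theta^{-1}\colon P\to Y'$ is an $X$-morphism and an isomorphism onto $e(P)$. As the image of a section of a separated \'etale map, $e(P)$ is open and closed in the Weierstrass domain $\pi^{-1}(P)$. By (A3), it is a Weierstrass domain in $Y'$.
\end{proof}

\section{Finite covers with a prescribed sheet}\label{sec:sheet}

Throughout this section, $Y$ is an affinoid admitting an \'etale map to $\A^n$, and $P\Subset Y$. We study finite \'etale covers of $Y$ that have a section over $P$.

\subsection{Residue fields}

\begin{proposition}\label{prop:sheet}
Let $b\in Y\setminus P$ and let $E/\sH(b)$ be a finite extension. There is a finite \'etale surjection $Z\to Y$, with a section over $P$, such that $E$ embeds over $\sH(b)$ into $\sH(z)$ for every $z\in Z$ above $b$.
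\end{proposition}

\begin{proof}
Since $P$ is a Weierstrass domain, there is $h\in\mO(Y)$ with $\|h\|_P<1\le|h(b)|$. The fraction field of the image of $\mO(Y)$ is dense in $\sH(b)$. By Krasner's lemma, and after clearing denominators, there is a polynomial
\[F(S)=S^d+a_1S^{d-1}+\dots+a_d\in\mO(Y)[S]\]
whose image over $\sH(b)$ is irreducible and defines $E$. Again by Krasner's lemma, there is $\epsilon>0$ with the following property: a complete extension of $\sH(b)$ containing an element $u$ with $|F(u)|\le\epsilon$ contains a root of $F$.

Choose $c\in K$ with $|c|\ge\max(1,2/\epsilon)$. Choose $k$ such that $\|ca_ih^{ki}\|_P\le|\varpi|$ for all $i$, and put
\[F_k(S)=S^d+a_1h^kS^{d-1}+\dots+a_dh^{kd}.\]
Let $M\ge1$ bound the coefficients of $F_k$ on $Y$. Finally, choose a power $N>1$ of $p$ such that
\[M^{1/N}\le2,\qquad |cN|M^d<1,\qquad |c|\,|\varpi|^{N-1}\le|\varpi|.\]
Define $Z\subset Y\times\A^1$ by the equation
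\begin{equation}\label{eq:Z}
s+cF_k(s^N)=0.
\end{equation}
Its leading coefficient is $c$, so $Z\to Y$ is finite flat of degree $Nd$.

On $Z$ we have $|s|^N\le M$. Otherwise $|cF_k(s^N)|=|c||s|^{Nd}>|s|$, contradicting \eqref{eq:Z}. The derivative of the equation is $1+cNs^{N-1}F_k'(s^N)$. Its second term has norm at most $|cN|M^d<1$. Hence $Z\to Y$ is \'etale.

At a point above $b$, we have
\[|F(s^N/h^k)|=\frac{|s|}{|c|\,|h(b)|^{kd}}\le\epsilon,\]
so its completed residue field contains a root of $F$. Lastly, $s\mapsto-cF_k(s^N)$ is a contraction of the ball $\{\|s\|_P\le|\varpi|\}$ in $\mO(P)$. Its fixed point gives a section over $P$.
\end{proof}

Let $\mV=\{V_i\to U_i\}$ be a wide \'etale cover of $X$. By (A4), a space over $X$ splits $\mV$ at a point $y$ above $x$ if and only if $\sH(v)$ embeds into $\sH(y)$ over $\sH(x)$ for some point $v$ of some $V_i$ above $x$. The condition thus depends only on the extension $\sH(y)/\sH(x)$. It is open, and it is inherited by points above $y$.

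\begin{corollary}\label{cor:split}
Let $Y\to X$ be a morphism such that $P$ splits $\mV$. There is a finite \'etale surjection $Z\to Y$, with a section over $P$, such that $Z$ splits $\mV$.
\end{corollary}

\begin{proof}
The set $\Sigma\subset Y$ where $\mV$ is not split is compact and disjoint from $P$. For $b\in\Sigma$, Proposition~\ref{prop:sheet} gives $Z_b\to Y$, with a section over $P$, that splits $\mV$ at every point above $b$. Finite maps are closed, so $Z_b$ splits $\mV$ over a neighborhood of $b$. Finitely many such neighborhoods cover $\Sigma$. Let $Z$ be the fiber product over $Y$ of the corresponding $Z_b$.
\end{proof}

\subsection{Cohomology}

Assume now that $Y$ and $P$ are connected. Write $\pi_1$ for the profinite fundamental group, with base point in $P$.

\begin{lemma}\label{lem:inject}
The map $\pi_1(P)\to\pi_1(Y)$ is injective.
\end{lemma}

\begin{proof}
It suffices to embed each finite \'etale cover $V\to P$ into the restriction of a finite \'etale cover of $Y$. Write $P=\{\|g\|\le1\}$, and put $P_r=\{\|g\|\le r\}$ for $r>1$. The ring $\mO(P)$ is the completed direct limit of the $\mO(P_r)$. Finite \'etale algebras over such a limit descend to a finite stage \cite[Proposition 2.6.8]{KL}. So $V$ extends to a finite \'etale cover $V^+\to P_r$ for some $r>1$. Let $j\colon V^+\to Y$ be the resulting map. By (A2), we have $V\subset\Int(V^+)$.

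Lemma~\ref{lem:nagata}, applied with $A=W=Y$, gives a finite \'etale map $t\colon Y\to\D^n$. Choose a finite map $z\colon V^+\to\D^l$ with $\|z\|_V<1$. Apply Lemma~\ref{lem:nagata} with $A=W=V^+$ and $\tau_0=t\circ j$. Then apply Lemma~\ref{lem:cartan} on $V^+$, with $A=V^+$ and $T=V$. As in Step 2 of \S\ref{sec:complete}, we obtain a finite \'etale map $\tau\colon V^+\to\D^n$ and an automorphism $\theta$ of $V$ with $\tau=t\circ j\circ\theta$ on $V$.

The space $Z=V^+\times_{\tau,\D^n,t}Y$ is finite \'etale over $Y$. The map $(\theta^{-1},j)\colon V\to Z$ is a monomorphism over $Y$, as required.
\end{proof}

\begin{proposition}\label{prop:cohomology}
Let $\mF$ be a locally constant sheaf of finite abelian groups on $Y$, with an injective resolution $I^\bullet$. Let $\alpha\in I^q(Y)$ be a cocycle, where $q\ge1$. Suppose that $\beta\in I^{q-1}(P)$ satisfies $d\beta=\alpha|_P$. Then there are a connected finite \'etale cover $Z\to Y$, a section $s$ over $P$, and $\beta'\in I^{q-1}(Z)$ such that $d\beta'=\alpha|_Z$ and $s^*\beta'=\beta$.
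\end{proposition}

\begin{proof}
The pairs $(Z,s)$ correspond to the open subgroups of $\pi_1(Y)$ that contain the image of $\pi_1(P)$. By Lemma~\ref{lem:inject}, their intersection is $\pi_1(P)$. By Achinger's theorem \cite[\S6]{Ach}, the \'etale cohomology of $\mF$ on a connected $p$-adic affinoid equals the continuous cohomology of its profinite fundamental group. Hence
\begin{equation}\label{eq:colim}
\varinjlim_{(Z,s)}H^i_{\mathrm{\acute et}}(Z,\mF)\xrightarrow{\ \sim\ }H^i_{\mathrm{\acute et}}(P,\mF)\qquad(i\ge0).
\end{equation}

Injectivity for $i=q$ gives $(Z,s)$ and $\beta'$ with $d\beta'=\alpha|_Z$. Then $s^*\beta'-\beta$ is a cocycle. By surjectivity for $i=q-1$, we may enlarge $Z$ and change $\beta'$ by a cocycle so that its class is zero. If $q=1$, we are done. Otherwise $s^*\beta'-\beta=d\gamma$ with $\gamma\in I^{q-2}(P)$. Since $I^{q-2}$ is injective and $s$ is a monomorphism, $\gamma$ extends to $\gamma'\in I^{q-2}(Z)$. Replace $\beta'$ by $\beta'-d\gamma'$.
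\end{proof}

\section{Construction of Stein coverings}\label{sec:induction}

\subsection{The induction}

\begin{theorem}\label{thm:charts}
Let $X$ be a manifold with a nonempty countable family of charts. Let $\mV$ be a wide \'etale cover of $X$. Let $\alpha\in H^q_{\mathrm{\acute et}}(X,\mF)$, with $q\ge1$ and $\mF$ finite locally constant. There is a connected Stein space $Y$, \'etale over $X$, that splits $\mV$, kills $\alpha$, and is a disjoint union of finite \'etale spaces over the core of each given chart.
\end{theorem}

\begin{proof}
Represent $\alpha$ by a cocycle in an injective resolution $I^\bullet$ of $\mF$. List the charts as $U_0,U_1,\dots$, each appearing infinitely often. We construct, for $k\ge0$,
\begin{itemize}
\item a connected affinoid $Y_k$, \'etale over $X$ and admitting an \'etale map to $\A^n$;
\item a connected $P_k\Subset Y_k$ that splits $\mV$;
\item $\beta_k\in I^{q-1}(P_k)$ with $d\beta_k=\alpha|_{P_k}$.
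\end{itemize}
They will come with embeddings $P_k\Subset P_{k+1}$ over $X$ such that $\beta_{k+1}|_{P_k}=\beta_k$ and $P_{k+1}$ is finite over the core of $U_k$.

To begin, take an affinoid domain with an \'etale map to $\A^n$ in a member of $\mV$. Since $\alpha$ vanishes \'etale locally, it is a coboundary on some connected affinoid $Y_0$ that is \'etale over this domain. Take any connected $P_0\Subset Y_0$ and any primitive $\beta_0$ of $\alpha$ on it.

Suppose that stage $k$ is given. Apply Theorem~\ref{thm:complete} with the chart $U_k$, then Corollary~\ref{cor:split}, then Proposition~\ref{prop:cohomology}. After each operation keep only the connected component containing the copy of $P_k$. The last two operations are finite \'etale, so they preserve finiteness over $U_k(1)$. We obtain a connected affinoid $Y_{k+1}$ with $P_k\Subset Y_{k+1}$. It is \'etale over $X$ and over $\A^n$, is finite over $U_k(1)$, and splits $\mV$. It also carries a primitive $\beta'$ of $\alpha$ extending $\beta_k$.

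Let $Q\subset Y_{k+1}$ be the preimage of the core of $U_k$. The core lies in $\Int(U_k(1))$, so $Q\subset\Int(Y_{k+1})$ by (A2). By Lemma~\ref{lem:inner}, there is $P'\Subset Y_{k+1}$ with $P_k\cup Q\subset\Int(P')$. Let $P_{k+1}$ be the connected component of $P'$ containing $P_k$, and put $\beta_{k+1}=\beta'|_{P_{k+1}}$. The set $P_{k+1}\cap Q$ is open and closed in $Q$, so it is finite \'etale over the core. This completes the induction.

Put $Y=\bigcup_kP_k$. It is connected, Stein and \'etale over $X$, and it splits $\mV$. The $\beta_k$ glue, so $\alpha$ vanishes on $Y$.

Let $U^c$ be the core of one of the charts. For infinitely many $k$, the space $P_k\times_XU^c$ is finite \'etale over $U^c$. An embedding between finite \'etale $U^c$-spaces is open and closed. The interiors of the $P_k$ cover $Y$. Therefore $Y\times_XU^c$ is the disjoint union of the first of these spaces and their successive differences, each of which is finite \'etale over $U^c$.
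\end{proof}

\subsection{Proof of Theorem~\ref{thm:cover}}

By Lemma~\ref{lem:chart}, there are countably many charts $(U_i,t_i)$ of $X$ with two properties. The open sets $\{\|t_i\|<R^{-1}\}$ cover $X$, and each $X_1\times_XU_i$ is a disjoint union of finite \'etale $U_i$-spaces. The connected components of these spaces are affinoid domains in $X_1$, finite \'etale over $\D^n(R)$ through $t_i$.

There are only countably many such components. Indeed, each is compact, so for every $j$ it meets only finitely many components above $U_j$. Their interiors cover the connected space $X_1$, so any two are joined by a finite chain of overlapping components. Since $X_1$ is also smooth and partially proper, it is a manifold, and these components form a countable family of charts.

Apply Theorem~\ref{thm:charts} to $X_1$ and this family. The resulting space $Y$ satisfies (2) and (3). The interiors of the cores cover $X_1$, so $Y\to X_1$ is a de Jong covering. The preimage in $X_1$ of the core of $U_i$ is a disjoint union of these cores, each finite \'etale over the core of $U_i$. Hence $Y\to X$ is a de Jong covering too. \qed

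\subsection{Proof of Theorem~\ref{thm:kpi1}}

(1) For a discrete $\Pi$-set $S$, let $X_S\to X$ be the associated disjoint union of coverings. The functor $S\mapsto X_S$ defines a morphism $\varepsilon$ from the \'etale topos of $X$ to the topos of discrete $\Pi$-sets. Since $\mF$ is represented by a finite covering, $\varepsilon_*\mF=\mF_{\bar x}$.

For $q\ge1$, the sheaf $R^q\varepsilon_*\mF$ is associated with the presheaf $S\mapsto H^q_{\mathrm{\acute et}}(X_S,\mF)$. Let $S$ be transitive. By Theorem~\ref{thm:cover} with $X_1=X_S$, each class on $X_S$ vanishes after pullback along some map $S'\to S$ of transitive $\Pi$-sets. Such a map is surjective. Thus $R^q\varepsilon_*\mF=0$, and the Leray spectral sequence gives the assertion.

(2) Let $E/\sH(x)$ be a finite Galois extension. By (A4), there is a finite \'etale surjection $V\to U$ onto an open neighborhood of $x$ whose fiber at $x$ is a single point with field $E$. Together with the identity of $X\setminus\{x\}$, it forms a wide \'etale cover. Let $Y\to X$ be a connected de Jong covering that splits it. The fiber of $Y$ over $x$ is nonempty, and the field of each of its points contains $E$. Hence a Galois element acting trivially on $Y_{\bar x}$ fixes $E$. Since $E$ was arbitrary, the kernel is trivial. \qed

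\section{Proof of the main theorem}\label{sec:main}

Let $K$ again be a $p$-adic field. Let $X$ be a smooth separated rigid space over $K$ with a de Rham $\Q_p$-local system $\LL$. Given a morphism $Y\to X$, we say that $\LL$ is \emph{semistable near} $y\in Y$ if it is pointwise semistable on a neighborhood of $y$. We first convert the adic neighborhoods in Theorem~\ref{thm:Du} into Berkovich neighborhoods.

\begin{lemma}\label{lem:local}
For every $x\in X$, there is a finite extension $E_x/\sH(x)$ with the following property. Let $f\colon Y\to X$ be a morphism and let $y$ be a point above $x$. If $E_x$ embeds into $\sH(y)$ over $\sH(x)$, then $\LL$ is semistable near $y$.
\end{lemma}

\begin{proof}
Choose a compact domain that is a neighborhood of $x$. Its adic space is quasi-compact. By Theorem~\ref{thm:Du}, it is therefore covered by finitely many affinoid domains $U_i$ with finite \'etale surjections $V_i\to U_i$ on which $\LL$ is pointwise semistable. Discard the $U_i$ that do not contain $x$. They are closed, so the union of the remaining ones is still a neighborhood of $x$. Let $E_x$ contain, for each remaining $i$, the field of a point of $V_i$ above $x$.

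By (A4), for each $i$ some neighborhood of $y$ in $f^{-1}(U_i)$ maps to $V_i$ over $X$. The union of these sets is a neighborhood of $y$ in $Y$. Each of its classical points maps to a classical point of some $V_i$. Semistability is preserved by restriction to an open subgroup of the Galois group, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\colon X\to X'$ be a quasi-compact quasi-finite morphism to a manifold. In case (1), take $g$ to be the identity.

Fix $x'\in X'$. Its fiber consists of finitely many points $x_j$, and each $\sH(x_j)$ is finite over $\sH(x')$. Choose a finite Galois extension $E/\sH(x')$ containing a copy of every $E_{x_j}$. By (A4), there is a finite \'etale surjection $V\to U$ onto an open neighborhood of $x'$ whose fiber at $x'$ is a single point with field $E$.

Let $y\in X\times_{X'}V$ lie above $x_j$. The field $\sH(y)$ contains the Galois extension $E$, so the inclusion $\sH(x_j)\to\sH(y)$ extends to $E_{x_j}$. By Lemma~\ref{lem:local}, $\LL$ is semistable near $y$.

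The points of $X\times_{X'}V$ near which $\LL$ is not semistable form a closed set. The projection to $U$ is topologically proper, so the image of this set is closed. We have just seen that it misses $x'$. After shrinking $U$, we may therefore assume that $\LL$ is pointwise semistable on $X\times_{X'}V$.

As $x'$ varies, the maps $V\to U$ form a wide \'etale cover of $X'$. By Theorem~\ref{thm:cover}, it is split by a connected Stein de Jong covering $Y'\to X'$. Put $Y=X\times_{X'}Y'$. Then $Y\to X$ is a surjective de Jong covering. Locally, $Y$ maps over $X$ to one of the spaces $X\times_{X'}V$, so $\LL$ is pointwise semistable on $Y$. In case (1) we have $Y=Y'$, which is connected and Stein.
\end{proof}

\end{document}
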